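# A short proof of large deviations for the 2D stochastic Navier–Stokes equation with vanishing noise correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Debussche proved two large deviation principles for the two-dimensional Navier–Stokes equation driven by a weak, asymptotically white noise. One holds in $L^2$ under a scaling condition, and the other in negative Besov spaces with no scaling condition. We give one short proof of both. It consists of a second-moment computation for the linear equation, a fixed point in $L^2$-based Sobolev spaces, and two classical inequalities for Gaussian measures. The proof also removes the lower bounds on the Besov exponent and identifies the exact scaling condition in $L^2$.

## 1. The result

Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields on $\mathbb T^2=[0,2\pi]^2$. Let $P$ be the Leray projection, $A=P\Delta$, and
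$$b(f,g)=-\tfrac12P\operatorname{div}(f\otimes g+g\otimes f).$$
We use the real orthonormal basis $(e_k)_{k\in\mathbb Z^2\setminus\{0\}}$ of $H$ in which each pair $e_k,e_{-k}$ consists of $c\frac{k^\perp}{|k|}\cos(k\cdot x)$ and $c\frac{k^\perp}{|k|}\sin(k\cdot x)$.

Fix $T,\gamma>0$, and let $\delta=\delta(\varepsilon)>0$ tend to $0$ as $\varepsilon\to0$. Let $u_\varepsilon$ be the solution on $[0,T]$ of
$$du=\big(Au+b(u,u)\big)\,dt+\sqrt\varepsilon\,Q\,dW,\qquad u(0)=u_0\in H.$$
Here $W=\sum_k\beta_ke_k$ is a cylindrical Wiener process, $Qe_k=\lambda_ke_k$, and $\lambda_k=(1+\delta|k|^{2\gamma})^{-1/2}$.

For $h\in L^2(0,T;H)$, with norm $\|h\|$, let $U^h$ be the Leray solution of $U'=AU+b(U,U)+h$, $U(0)=u_0$. The action functional is
$$I(f)=\frac12\int_0^T|f'-Af-b(f,f)|_H^2\,dt .$$
As usual, this means that $I(U^h)=\frac12\|h\|^2$, and $I=+\infty$ on all other paths.

For $j\ge0$, let $\Delta_j$ be the Fourier projection onto $2^{j-1}<|k|\le2^j$. As in [CD], the Besov space $\mathcal B^\sigma_p$ has the norm $\big(\sum_j2^{j\sigma p}|\Delta_jf|_{L^p}^p\big)^{1/p}$. This dominates the norm defined with smooth dyadic blocks, so the theorem holds for that definition too. "LDP" means the large deviation principle with speed $1/\varepsilon$ and good rate function $I$.

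**Theorem.**

**(A)** *Let $\sigma<0$, $2\le p<\infty$ and $u_0\in H\cap H^{\sigma+1-2/p}$. Then $(u_\varepsilon)$ satisfies the LDP in $C([0,T];\mathcal B^\sigma_p)$, however fast $\delta(\varepsilon)\to0$.*

**(B)** *Let $u_0\in H$. Then $(u_\varepsilon)$ satisfies the LDP in $C([0,T];H)$ if and only if $\varepsilon\log(1/\delta(\varepsilon))\to0$.*

### Previous results

Cerrai and Debussche [CD, Theorems 3.1 and 3.2 of the arXiv version] proved the LDP in $C([0,T];H)$ when $\varepsilon\delta^{-\eta}\to0$ for some $\eta>0$. They proved (A) when $\sigma>\max(-2/p,\,2/p-1)$. Their two proofs are separate, and both use the weak convergence method [BDM]. The first uses a randomly damped Ornstein–Uhlenbeck process. The second uses the Besov product estimates of [DD] and a stopping-time iteration. I know of no other proof of (A).

The simplest proof I know in $C([0,T];H)$ is due to Cerrai and Paskal [CP], who assume only $\varepsilon\log(1/\delta)\to0$. They prove an LDP for the linear equation in $C([0,T];L^4)$ by weak convergence, and transfer it by the contraction principle. That route cannot give (A), where the linear solution need not stay bounded in $L^2$. Recent work on multiplicative noise [BFZ] assumes the stronger scaling $\varepsilon\delta^{-1/\gamma}\to0$.

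### What is new

The main contribution is the proof.

- One argument gives both theorems of [CD].
- All controls are deterministic. There is no variational representation, Skorokhod representation, stopping time or exponential moment estimate. We need only that the noise is small with probability $1/2$.
- The nonlinear analysis takes place in $L^2$-based Sobolev spaces. The two product estimates it needs are proved in a few lines each.

To my knowledge, the wider range in (A) and the necessity in (B) are also new. No result of [CD], [CP] or [DD] is used. Section 6 gives a further shortcut for readers who want only the $L^2$ theorem of [CD].

Several ideas are borrowed. Subtracting the linear solution and centring its square is due to Da Prato and Debussche [DD]. Deriving large deviations from Gaussian isoperimetry goes back to Borell and to Ben Arous and Ledoux; see [L, Chapters 4–5]. The fixed point is in the style of Fujita and Kato, and the weighted norm in Lemma 3 is a variant of Bielecki's.

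## 2. Notation and standard facts

Put $\langle k\rangle=\max(1,|k|)$. For scalar, vector or matrix fields, $|f|_a^2=\sum_k\langle k\rangle^{2a}|\hat f(k)|^2$ is the squared $H^a$ norm. We write $|\cdot|_\infty$ for the supremum over $[0,T]\times\mathbb T^2$, and $L^qH^a$ for $L^q(0,T;H^a)$. All velocity fields and forcings are mean-zero and divergence-free. Set
$$\Gamma f(t)=\int_0^te^{(t-\tau)A}f(\tau)\,d\tau,\qquad B(f,g)=\Gamma b(f,g),\qquad z_\varepsilon(t)=\sqrt\varepsilon\int_0^te^{(t-\tau)A}Q\,dW(\tau),$$
and let $\mathcal V=C([0,T];H)\cap L^2H^1$ be the energy space.

Besides Sobolev embedding and elementary estimates for the heat equation, we use three classical facts.

**(F1) Well-posedness in two dimensions** ([DZ, Chapter 15], [BL]). For $f\in L^4:=L^4((0,T)\times\mathbb T^2)$, the equation
$$u=e^{tA}u_0+B(u,u)+f\tag{1}$$
has a unique solution $u=S(f)$ in $L^4$, and $S(f)-f\in\mathcal V$. We have $u_\varepsilon=S(z_\varepsilon)$ and $U^h=S(\Gamma h)$. The energy identity gives $\|U^h\|_{\mathcal V}\le C(|u_0|_0+\|h\|)$.

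**(F2) Kolmogorov's criterion.** Let $F$ be a random field on a compact box $D\subset\mathbb R^d$, with values in a separable Hilbert space and coordinates in the Wiener chaos of order at most two. Suppose that $F$ vanishes at some fixed point of $D$, and that
$$\mathbb E\|F(y)-F(y')\|^2\le L^2|y-y'|^\alpha$$
for some $\alpha>0$. Then $F$ has a continuous version, and $\mathbb E\sup_D\|F\|\le C_{\alpha,D}L$. This is the usual criterion combined with the equivalence of moments in a fixed chaos [J, Chapter 5].

**(F3) Two Gaussian inequalities** ([Bo], [L, Chapter 4]). Let $\mu$ be a centred Gaussian measure on a separable Banach space, with Cameron–Martin space $\mathcal H$. Let $G$ be closed and symmetric, with $\mu(G)\ge\frac12$. Then, for $\rho\ge0$ and $\ell\in\mathcal H$,
$$\mu\big(G+\{\|\cdot\|_{\mathcal H}\le\rho\}\big)\ge1-e^{-\rho^2/2},\qquad \mu(G+\ell)\ge\tfrac12e^{-\|\ell\|_{\mathcal H}^2/2}.$$
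The first is the isoperimetric inequality of Borell and Sudakov–Tsirelson. The second follows from the Cameron–Martin formula, symmetry, and $\cosh\ge1$.

### Parameters and spaces

Let $\mathcal E$ be the path space in the theorem. Take $\theta=\max(0,\sigma+1-2/p)$ in case (A) and $\theta=0$ in case (B). Thus $0\le\theta<1$ and $u_0\in H^\theta$. Put
$$s=\frac{1+\theta}2\in[\tfrac12,1),\qquad q=\frac2{1-s}\ge4,\qquad X=C([0,T];H^\theta)\cap L^qH^s .$$
Fix $0<\kappa<1-s$, with $\kappa\le-\sigma$ in case (A).

Let $Z$ be the separable Banach space of continuous velocity fields $\zeta$ on $[0,T]\times\mathbb T^2$ with finite norm $\sum_j|\Delta_j\zeta|_\infty$. We measure the noise by two even, continuous functions on $Z$:
$$M(\zeta)=\sum_j2^{-\kappa j}|\Delta_j\zeta|_\infty,\qquad N(\zeta)=M(\zeta)+\sup_t|b(\zeta,\zeta)(t)|_{-1-\kappa}.$$

Both $X$ and $Z$ embed continuously in $L^4$ and in $\mathcal E$. For $X$, use $H^{1/2}\subset L^4(\mathbb T^2)$, Bernstein's inequality $|\Delta_jf|_{L^p}\le C2^{j(1-2/p)}|\Delta_jf|_0$, and $\ell^2\subset\ell^p$. In case (A) we also have $\|\zeta\|_{\mathcal E}\le CM(\zeta)$.

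Constants below never depend on $\varepsilon$ or $\delta$.

## 3. The noise is small

**Lemma 1.** *Almost surely $z_\varepsilon\in Z$, and $N(z_\varepsilon)\to0$ in probability. Moreover, $\sup_t|z_\varepsilon(t)|_0\to0$ in probability if and only if $\varepsilon\log(1/\delta)\to0$.*

*Proof.* Write $z=z_\varepsilon=\sum_kz_ke_k$. The $z_k$ are independent Ornstein–Uhlenbeck processes started at $0$. For $0\le\alpha\le1$,
$$\mathbb E|z_k(t)-z_k(t')|^2\le\varepsilon\lambda_k^2\,\frac{1-e^{-|k|^2|t-t'|}}{|k|^2}\le\varepsilon\lambda_k^2|k|^{2\alpha-2}|t-t'|^\alpha.\tag{2}$$
In particular, $\mathbb Ez_k(t)^2\le\varepsilon\lambda_k^2|k|^{-2}$.

*The linear term.* We have $|e_k|\le C$ and $|e_k(x)-e_k(x')|\le C|k|^\alpha|x-x'|^\alpha$. Sum the variances of the increments over the $O(4^j)$ modes of the $j$-th block, and apply (F2) on $[0,T]\times[0,2\pi]^2$. For $0<\alpha\le1$ this gives
$$\mathbb E|\Delta_jz|_\infty\le C_\alpha\sqrt\varepsilon\;2^{\alpha j}(1+\delta4^{\gamma j})^{-1/2}.\tag{3}$$
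Taking $\alpha<\gamma$ shows that $z\in Z$ almost surely. Taking $\alpha<\kappa$ gives $\mathbb EM(z)\le C\sqrt\varepsilon$.

*The quadratic term.* Let $F=z\otimes z-\mathbb E(z\otimes z)$. Since $\cos^2+\sin^2=1$, the mean $\mathbb E(z\otimes z)$ does not depend on $x$. Hence $b(z,z)=-P\operatorname{div}F$.

Write $F(t)-F(t')=\sum_{k,l}c_{kl}\,e_k\otimes e_l$, where $c_{kl}$ is $z_k(t)z_l(t)-z_k(t')z_l(t')$ minus its mean. By independence and symmetry, $c_{kl}$ and $c_{k'l'}$ are uncorrelated unless $\{k,l\}=\{k',l'\}$. By (2), Cauchy–Schwarz and Gaussian fourth moments,
$$\mathbb Ec_{kl}^2\le C\varepsilon^2|t-t'|^{\kappa/2}\,\frac{|k|^\kappa+|l|^\kappa}{|k|^2|l|^2}.$$
The tensor $e_k\otimes e_l$ has only the frequencies $\pm k\pm l$. Therefore
$$\mathbb E|F(t)-F(t')|_{-\kappa}^2\le C\varepsilon^2|t-t'|^{\kappa/2}\sum_{k,l\ne0}\langle k+l\rangle^{-2\kappa}\,|k|^{\kappa-2}\,|l|^{-2}.$$
The sum is finite by Young's convolution inequality: its three factors lie in the spaces $\ell^a(\mathbb Z^2)$ with $1/a=\frac{3\kappa}4$, $1-\frac{5\kappa}8$ and $1-\frac\kappa8$ respectively, and these numbers add up to $2$. Now (F2) gives
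$$\mathbb E\sup_t|F(t)|_{-\kappa}\le C\varepsilon.\tag{4}$$
Thus $\mathbb EN(z)\le C(\sqrt\varepsilon+\varepsilon)$.

*The $L^2$ norm.* We have $|z(t)|_0^2-\mathbb E|z(t)|_0^2=\int\operatorname{tr}F(t)\,dx$. By (4), this tends to $0$ in probability, uniformly in $t$. The last assertion follows because
$$\sup_t\mathbb E|z(t)|_0^2=\varepsilon\sum_k\frac{1-e^{-2|k|^2T}}{2|k|^2(1+\delta|k|^{2\gamma})}\asymp\varepsilon\log\frac1\delta\qquad(\delta\to0).\qquad\square$$

## 4. Deterministic stability

**Lemma 2.** *The following estimates hold, with $\zeta\in Z$ in (8):*
$$\|e^{tA}u_0\|_X\le C|u_0|_\theta,\qquad\|\Gamma f\|_X\le C\|f\|_{L^2H^{\theta-1}},\tag{5}$$
$$\|\Gamma f\|_X\le C\|f\|_{L^qH^{-1-\kappa}},\tag{6}$$
$$\|B(f,g)\|_X\le C_0\,\big\|\,|f|_s|g|_s\big\|_{L^2(0,T)}\le C\|f\|_X\|g\|_X,\tag{7}$$
$$\|B(\zeta,f)\|_X\le CM(\zeta)\|f\|_X.\tag{8}$$
*Moreover, $\Gamma:L^2(0,T;H)\to X$ is compact.*

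*Proof.* The energy estimate for the heat equation gives (5) with $C([0,T];H^\theta)\cap L^2H^{\theta+1}$ in place of $X$. That space embeds in $X$ by interpolation, since $s=\theta+2/q$.

Let $\Pi_n$ project onto $|k|\le n$. Then $\Gamma\Pi_n$ is compact by Arzelà–Ascoli, and $\|\Gamma(1-\Pi_n)h\|_X\le Cn^{\theta-1}\|h\|$ by (5). So $\Gamma$ is compact.

For (6), use $|e^{tA}f|_a\le Ct^{-(1+\kappa+a)/2}|f|_{-1-\kappa}$. Since $\kappa<1-s$, this kernel lies in $L^1(0,T)$ for $a=s$, and in $L^{q/(q-1)}(0,T)$ for $a=\theta$. Apply Young's and Hölder's inequalities respectively. Continuity in time follows by density.

For (7), by (5) and $q\ge4$ it suffices to prove $|fg|_\theta\le C|f|_s|g|_s$ for scalar functions. We may replace the Fourier coefficients of $f$ and $g$ by their moduli. Then $\langle k+l\rangle^\theta\le\langle k\rangle^\theta+\langle l\rangle^\theta$ gives
$$|fg|_\theta\le|g\,\langle D\rangle^\theta f|_0+|f\,\langle D\rangle^\theta g|_0.$$
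Conclude by Hölder's inequality and the embeddings $H^s\subset L^{2/(1-s)}$ and $H^{s-\theta}=H^{1-s}\subset L^{2/s}$.

For (8), again work with scalar components. Fix $j$ and write $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies $|k|\le2^{j-2}$. Split a test function $g$ in the same way. The product $f^\flat g^\flat$ is orthogonal to $\Delta_j\zeta$, so
$$\Big|\int(\Delta_j\zeta)fg\,dx\Big|\le|\Delta_j\zeta|_\infty\big(|f^\sharp|_0|g|_0+|f|_0|g^\sharp|_0\big)\le C2^{-\kappa j}|\Delta_j\zeta|_\infty|f|_\kappa|g|_\kappa.$$
Summing over $j$ gives $|\zeta f|_{-\kappa}\le CM(\zeta)|f|_\kappa$. Since $\kappa<s$, (8) follows from (6). $\square$

The next lemma supplies both the linearised estimate and all the regularity we need.

**Lemma 3.** *Let $v\in\mathcal V$ with $\|v\|_{\mathcal V}\le R$. Then $\mathrm{Id}-B(v,\cdot)$ is invertible on $X$, and its inverse has norm at most $C_R$. If $v-B(v,v)\in X$, then $v\in X$ and $\|v\|_X\le C_R\|v-B(v,v)\|_X$.*

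*Proof.* Let $r=2/s$, so that $1/r+1/q=1/2$. Interpolation gives $\|v\|_{L^rH^s}\le R$. Choose $0=t_0<\dots<t_n=T$, with $n$ bounded in terms of $R$, such that $\|v\|_{L^r(t_{i-1},t_i;H^s)}\le1/(4C_0)$ for each $i$.

Let $\|w\|_{(j)}$ be the $X$-norm computed on $[0,t_j]$, and put
$$\|w\|_*=\max_{1\le j\le n}2^{-j}\|w\|_{(j)}.$$
Then $2^{-n}\|w\|_X\le\|w\|_*\le\|w\|_X$. Apply (7) to $v\mathbf 1_{[0,t_j]}$ and $w$, and use Hölder's inequality on each subinterval:
$$\|B(v,w)\|_{(j)}\le\frac14\sum_{i\le j}\|w\|_{(i)}\le\frac12\,2^j\|w\|_*.$$
So $B(v,\cdot)$ has norm at most $\frac12$ for $\|\cdot\|_*$. The Neumann series proves the first assertion.

Let $X_0$ be the space $X$ for $\theta=0$. It contains both $X$ and $\mathcal V$. By the first assertion, the linear equation $w-B(v,w)=v-B(v,v)$ has a solution in $X$, and only one solution in $X_0$. That solution is therefore $v$. $\square$

Lemma 3 has two consequences. First, $U^h-B(U^h,U^h)=e^{tA}u_0+\Gamma h$, so by (5)
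$$\|U^h\|_X\le C_R\qquad\text{whenever }\|h\|\le R.\tag{9}$$
Second, $v=u_\varepsilon-z_\varepsilon\in\mathcal V$ satisfies $v-B(v,v)=e^{tA}u_0+B(z_\varepsilon,2v+z_\varepsilon)$. The right side lies in $X$ by (5) and (6), because $b(z_\varepsilon,2v+z_\varepsilon)\in L^\infty H^{-1}$. Thus $u_\varepsilon\in X+Z\subset\mathcal E$ almost surely. It is a random variable in the separable space $\mathcal E$, whose Borel sets are generated by the Fourier coefficients at fixed times.

**Proposition 4.** *For every $R$ there are $\nu_R>0$ and $C_R$ with the following property. If $\|h\|\le R$, $\zeta\in Z$, $g\in X$ and $\nu:=N(\zeta)+\|g\|_X\le\nu_R$, then*
$$\|S(\Gamma h+\zeta+g)-U^h-\zeta\|_X\le C_R\,\nu.$$

*Proof.* Write $U=U^h$. For $w\in X$, the field $u=U+\zeta+w$ solves (1) with $f=\Gamma h+\zeta+g$ exactly when
$$w=\Phi(w):=\big(\mathrm{Id}-B(2U,\cdot)\big)^{-1}\Big[g+B(\zeta,\zeta)+2B(\zeta,U+w)+B(w,w)\Big].$$
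By Lemmas 2 and 3 and (9), there is $C_1=C_1(R)$ such that
$$\|\Phi(0)\|_X\le C_1\nu,\qquad\|\Phi(w)-\Phi(w')\|_X\le C_1\big(\nu+\|w\|_X+\|w'\|_X\big)\|w-w'\|_X.$$
If $C_1(1+4C_1)\nu\le\frac12$, then $\Phi$ is a contraction of the ball $\|w\|_X\le2C_1\nu$ into itself. Its fixed point gives a solution $u\in L^4$ of (1). By uniqueness, $u=S(\Gamma h+\zeta+g)$. $\square$

## 5. Proof of the theorem

**Compact level sets.** If $h_n\rightharpoonup h$ weakly in $L^2(0,T;H)$, then $\Gamma(h_n-h)\to0$ in $X$ by compactness. Proposition 4 with $\zeta=0$ and $g=\Gamma(h_n-h)$ gives
$$U^{h_n}\to U^h\quad\text{in }\mathcal E.\tag{10}$$
Hence $K_R:=\{I\le R^2/2\}=\{U^h:\|h\|\le R\}$ is compact in $\mathcal E$.

**A set of probability one half.** In case (B), assume for now that $\varepsilon\log(1/\delta)\to0$. Fix $R,a>0$, and consider the closed symmetric set
$$G=\{\zeta\in Z:\ N(\zeta)+\|\zeta\|_{\mathcal E}\le\nu\}.$$
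Since $\|Qh\|\le\|h\|$, Proposition 4 with $g=0$ lets us choose $\nu>0$, independent of $\varepsilon$, such that
$$\|S(\zeta+\Gamma Qh)-U^{Qh}\|_{\mathcal E}\le a\qquad\text{for all }\zeta\in G,\ \|h\|\le R.\tag{11}$$
By Lemma 1, $\mathbb P(z_\varepsilon\in G)\ge\frac12$ for all small $\varepsilon$.

The law of $z_\varepsilon$ on $Z$ is centred Gaussian. Its Cameron–Martin space consists of the paths $\Gamma Qh$ with $h\in L^2(0,T;H)$, and $\Gamma Qh$ has norm $\|h\|/\sqrt\varepsilon$. Recall that $u_\varepsilon=S(z_\varepsilon)$.

**Upper bound.** By (11) and the first inequality of (F3), for small $\varepsilon$,
$$\mathbb P\big(\operatorname{dist}_{\mathcal E}(u_\varepsilon,K_R)>a\big)\le\mathbb P\big(z_\varepsilon\notin G+\{\Gamma Qh:\|h\|\le R\}\big)\le e^{-R^2/(2\varepsilon)}.$$
A closed set on which $\inf I>R^2/2$ lies at positive distance from the compact set $K_R$. This proves the upper bound for closed sets.

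**Lower bound.** Let $\|h\|\le R$. Since $\delta\to0$, we have $Qh\to h$, and so $U^{Qh}\to U^h$ by (10). By (11) and the second inequality of (F3), for small $\varepsilon$,
$$\mathbb P\big(\|u_\varepsilon-U^h\|_{\mathcal E}\le2a\big)\ge\mathbb P(z_\varepsilon\in G+\Gamma Qh)\ge\tfrac12e^{-\|h\|^2/(2\varepsilon)}=\tfrac12e^{-I(U^h)/\varepsilon}.$$
This proves the lower bound for open sets. We have proved (A) and the sufficiency in (B).

**Necessity in (B).** The only zero of $I$ is $U^0$, so the LDP in $C([0,T];H)$ implies that $u_\varepsilon\to U^0$ in probability in that space. For any scaling, Proposition 4 and Lemma 1 give $u_\varepsilon-U^0-z_\varepsilon\to0$ in probability in $X$. Hence $\sup_t|z_\varepsilon(t)|_0\to0$ in probability. By Lemma 1, $\varepsilon\log(1/\delta)\to0$. $\blacksquare$

## 6. A shortcut for the $L^2$ theorem of Cerrai and Debussche

Suppose one wants only the LDP in $C([0,T];H)$ under the original assumption $\varepsilon\delta^{-\eta}\to0$. Then Sections 3 and 4 can be replaced by (3), the compactness of $\Gamma$, and the following standard energy estimate.

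We may assume $\eta\le1$. Using $1+x\ge x^\eta$ in (3), with $\alpha<\gamma\eta$, gives
$$\mathbb E\|z_\varepsilon\|_Z\le C(\varepsilon\delta^{-\eta})^{1/2}\to0.$$
Let $\|h\|\le R$ and $\|f\|_{L^4}\le1$. Put $U=U^h$, $u=S(\Gamma h+f)$ and $w=u-U-f\in\mathcal V$. Then
$$w'=Aw+b(u,u)-b(U,U),\qquad w(0)=0.$$
Test with $w$, and use $\langle b(w,w),w\rangle=0$ and $|w|_{L^4_x}^2\le C|w|_0|w|_1$. With $m(t)=|U(t)|_{L^4_x}+|f(t)|_{L^4_x}$, this gives
$$\frac d{dt}|w|_0^2\le Cm^4|w|_0^2+Cm^2|f|_{L^4_x}^2.$$
Since $\int_0^Tm^4\,dt\le C_R$, Gronwall's lemma yields $\sup_t|w(t)|_0\le C_R\|f\|_{L^4}$. This gives (10), and it gives (11) with $G$ a small ball of $Z$. The two applications of (F3) in Section 5 finish the proof.

## References

[BFZ] R. Bai, C. Feng, H. Zhao, *Variational exponential estimates and stationary large deviations for SPDEs*, arXiv:2611.05830 (2026).

[Bo] C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30 (1975), 207–216.

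[BL] Z. Brzeźniak, Y. Li, *Asymptotic compactness and absorbing sets for 2D stochastic Navier–Stokes equations on some unbounded domains*, Trans. Amer. Math. Soc. 358 (2006), 5587–5629.

[BDM] A. Budhiraja, P. Dupuis, V. Maroulas, *Large deviations for infinite dimensional stochastic dynamical systems*, Ann. Probab. 36 (2008), 1390–1420.

[CD] S. Cerrai, A. Debussche, *Large deviations for the two-dimensional stochastic Navier–Stokes equation with vanishing noise correlation*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019), 211–236; arXiv:1603.02527.

[CP] S. Cerrai, N. Paskal, *Large deviations principle for the invariant measures of the 2D stochastic Navier–Stokes equations with vanishing noise correlation*, Stoch. PDE Anal. Comput. 10 (2022); arXiv:2012.14953.

[DD] G. Da Prato, A. Debussche, *Two-dimensional Navier–Stokes equations driven by a space-time white noise*, J. Funct. Anal. 196 (2002), 180–210.

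[DZ] G. Da Prato, J. Zabczyk, *Ergodicity for Infinite Dimensional Systems*, Cambridge University Press, 1996.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[L] M. Ledoux, *Isoperimetry and Gaussian analysis*, École d'Été de Probabilités de Saint-Flour 1994, Lecture Notes in Math. 1648, Springer, 1996, 165–294.
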